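# Global Stabilization of Quasilinear Parabolic Equations by Boundary Control: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equations $u_t=\varepsilon(u)u_{xx}+g(u)u_x+f(u)$, with polynomial convection and a superlinear polynomial source, can be steered to the origin from every initial condition by boundary inputs. When $\varepsilon$ has a positive limit at infinity, exactly one of three alternatives holds: 1- Every state can be steered to every smooth trajectory, in arbitrarily short time, from one boundary. 2- Every state can be steered to the origin, but not in arbitrarily short time. 3- Some states blow up under all inputs. The alternative is read off from the degrees and leading coefficients of $g$ and $f$ and from the limit of $\varepsilon$. It is not monotone in the strength of the reaction or of the convection. For example, $u_t=u_{xx}+\gamma uu_x+u^3$ is globally stabilizable if and only if $\gamma^2<8$.

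## 1 Introduction

A superlinear source can make the solution of a parabolic equation blow up before a boundary input has any useful effect. Fernández-Cara and Zuazua [2] proved that this happens for some sources of constant sign; see also [3]. Control design for such equations has therefore aimed at regional results. For a quasilinear class with polynomial convection and reaction $u^p$, Belhadjoudja, Maghenem, Witrant and Krstic [1] estimate the region of attraction of a cubic boundary feedback. The design in [4] exploits convection to obtain decay from large data, provided that the closed-loop solution exists. These works leave open the question of which members of the class really have a limited region of attraction.

Most global results allow only slightly superlinear growth, recently up to $|u|\log^2|u|$ [5,6]. The exception, and the closest work to ours, is due to Lü and Wang [7]. Answering a question of Coron, they prove that $u_t=u_{xx}+u^3$ is globally controllable to trajectories in any time. Their proof uses the energy of this equation and a linear heat equation satisfied, in a limit, by the amplitude of oscillating solutions. Nonlinear convection is known to act in both directions. It can suppress blow-up [8], while for Burgers' equation it imposes a minimal control time [9].

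In this paper, we settle the question for all polynomial convection terms and all superlinear polynomial sources, with a state-dependent diffusion that has a limit at infinity. We give necessary and sufficient conditions for: 1- Prevention of blow-up. 2- Global null controllability. 3- Small-time global controllability to trajectories. The first two properties turn out to be equivalent.

As in [7], we use a finite-dimensional family of controls to force many sign changes of the terminal error. We obtain them from Chebyshev's alternation argument [10]. The main new ingredient is a comparison with fast oscillating travelling waves by means of winding numbers. It needs neither an energy nor a limiting equation. In the opposite direction, we find an obstruction for sources of odd degree: a quantity of the form $u_x+K(u)$ blows up whatever the inputs. Auxiliary functions of this form are classical in blow-up theory [11]. The remaining cases adapt the test-function argument of [2] and the deformation of steady states of Coron and Trélat [12].

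Section 2 states the problem, Section 3 the results, and Section 4 the proof. The lemmas are proved in the Appendix.

*Notation.* We fix $\beta\in(0,1)$. The Hölder spaces $\mathcal H^{2+\beta}$ and $\mathcal H^{2+\beta,1+\beta/2}$ are those of [13], and $\|\cdot\|$ is the norm of $\mathcal H^{2+\beta}[0,1]$. We set $Z_y:=y_x+iy$, and call a zero of $Z_y$ a *multiple zero* of $y$. A *nodal interval* of a function of one variable is a maximal interval on which it does not vanish. A *lap* is a maximal interval on which it is monotone. Constants $C>0$ may change from line to line.

## 2 Problem formulation

### 2.1 Class of systems

For $x\in[0,1]$, let $\Sigma$ be the system
$$u_t=\varepsilon(u)u_{xx}+g(u)u_x+f(u),\tag{1}$$
$$u_x(0,t)=v_0(t),\qquad u_x(1,t)=v_1(t),\qquad u(\cdot,0)=u_0\in\mathcal H^{2+\beta}[0,1].\tag{2}$$

**Assumption 1.**

- $\varepsilon$ is smooth and positive, $|\varepsilon'(u)|\le C/(1+u^2)$, and $\varepsilon(u)\to\varepsilon_\infty>0$ as $|u|\to\infty$.
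- $g$ is a polynomial of degree $n$ with leading coefficient $\gamma$. We set $n=0$ if $g=0$.
- $f$ is a polynomial of degree $p\ge2$ with leading coefficient $\lambda>0$, and $f(0)=0$.

The choice $g(u)=\sum_{i=1}^n\gamma_iu^i$, $f(u)=u^p$ gives the class of [1], with integer $p$ and with $\varepsilon$ restricted as above.

**Definition 1.** A *solution* on $[0,T]$ is a function $u\in\mathcal H^{2+\beta,1+\beta/2}([0,1]\times[0,T])$ that satisfies (1)–(2) for some inputs $v_0,v_1$. It is *complete* if it is a solution on every $[0,T]$.

The inputs are unconstrained. Any solution can therefore equally be generated by Dirichlet or mixed inputs, namely its own traces.

### 2.2 Control objective

We wish to decide when each of the following properties holds.

**Property 1 (Prevention of blow-up).** Every $u_0$ admits a complete solution.

**Property 2 (Global null controllability).** For every $u_0$, there are $T>0$ and a solution with $u(\cdot,T)=0$.

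**Property 3 (Small-time global controllability).** For every $u_0$, every $T>0$, and every $\bar u\in C^\infty([0,1]\times[0,T])$ satisfying (1), there is a solution with $u(\cdot,T)=\bar u(\cdot,T)$.

Since $f(0)=0$, each property implies the preceding one.

## 3 Main results

Under Assumption 1, exactly one of the following cases occurs. We write $\gamma_c^2:=4(n+1)\lambda\varepsilon_\infty$.

| Case | Parities | Size of $p$ |
|---|---|---|
| Ia | $n$ even | $p\le n+1$ |
| Ib | $n$ even, $p$ odd | $p>n+1$ |
| Ic | $n$ odd, $p$ odd | $p>2n+1$, or $p=2n+1$ and $\gamma^2<\gamma_c^2$ |
| II | $n$ odd | $p\le n+1$ |
| IIIa | $p$ even | $p>n+1$ |
| IIIb | $n$ odd, $p$ odd | $n+1<p<2n+1$, or $p=2n+1$ and $\gamma^2\ge\gamma_c^2$ |

**Theorem 1.** *Let Assumption 1 hold.*

- *In Case I, Properties 1, 2 and 3 hold.*
- *In Case II, Properties 1 and 2 hold. Property 3 fails, already for $\bar u=0$.*
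- *In Case III, all three properties fail. More precisely, for every $T>0$, there is no solution on $[0,T]$ if $u_0$ is a sufficiently large constant.*

**Remark 1.** The origin is globally stabilizable exactly in Cases I and II. In these cases, measure the state, apply inputs that steer it to the origin, and repeat. For small states, use the inputs of Lemma 1 below. This sampled-data feedback makes the origin Lyapunov stable in $\|\cdot\|$ and brings every solution to it in finite time. In Case III, no control law can do so. Unlike the feedback of [1], ours uses the whole state and is not explicit, and we do not claim that it is continuous.

**Remark 2.** A stronger reaction can restore stabilizability. The equation $u_t=u_{xx}+u^3u_x+u^p$ is globally stabilizable for $p=2,3,4$, not for $p=5,6$, and again for $p=7,9,11,\dots$ Conversely, stronger convection can destroy it. The equation $u_t=u_{xx}+\gamma uu_x+u^3$ has Property 3 if $\gamma^2<8$ and lacks even Property 1 if $\gamma^2\ge8$. The value $\gamma=0$ gives the equation of [7], treated there for bounded data and Dirichlet conditions.

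**Remark 3.** The cases reflect the behavior at infinity of the Liénard equation
$$\varepsilon(U)U''+(g(U)-c)U'+f(U)=0;\tag{3}$$
see [14] for its phase portraits when $\varepsilon$ is constant. We call a solution of (3) a *profile of speed $c$*, since $U(x+ct)$ then satisfies (1). In Cases Ib and Ic, large oscillating profiles travel arbitrarily far at arbitrarily high speed, in at least one direction. In Case IIIb, some steady states fall from $+\infty$ to $-\infty$ within arbitrarily short distances, and they shield the interior from the inputs.

### 3.1 Further results: One-sided boundary control

**Proposition 1.** *In Case I, there is an endpoint $l\in\{0,1\}$, depending only on $(\varepsilon,g,f)$, such that Property 3 holds with $v_l=\bar u_x(l,\cdot)$ whenever $u_0'(l)=\bar u_x(l,0)$. In particular, if $u_0'(l)=0$, the origin is reached with $v_l=0$.*

*Proof.* After a possible reflection, the construction of Section 4.1 uses the input at $x=0$ only to bring it to the value $\bar u_x(0,t)$. Under the stated compatibility condition, this is unnecessary. ∎

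## 4 Proof of Theorem 1

We treat the three cases in turn. The reflection $x\mapsto1-x$ replaces $g$ by $-g$ and preserves each case. The two positive results use the following local statement.

**Lemma 1.** *Let $\bar u$ be a smooth solution of (1) on $[0,1]\times[0,T]$, with $T\le1$. There are $\delta,C>0$, depending only on the equation, on $T$ and on bounds for finitely many derivatives of $\bar u$, with the following property. If $\|u_0-\bar u(\cdot,0)\|\le\delta$ and $u_0'(0)=\bar u_x(0,0)$, there is a solution with $v_0=\bar u_x(0,\cdot)$, $u(\cdot,T)=\bar u(\cdot,T)$, and $\|(u-\bar u)(\cdot,t)\|\le C\|u_0-\bar u(\cdot,0)\|$.*

### 4.1 Proof in Case I (Small-time controllability)

In Case Ia, we reflect if necessary so that $\gamma>0$. In the other two cases, the next lemma fixes the orientation.

**Lemma 2.** *In Cases Ib and Ic, the following holds after a possible reflection. For every large $B$, there are $c\ge B$ and a profile $U$ of speed $c$ on $[0,\infty)$, with zeros $0=\xi_0<\xi_1<\cdots\to\infty$ and $U'(0)>0$. With*
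$$J_j:=(\xi_j,\xi_{j+1}),\quad \ell_j:=|J_j|,\quad A_j:=\max_{J_j}|U|,\quad \kappa_j:=(2A_j)^{(p-1)/2},$$
*it satisfies:*

*(W1) $|U|+|U'|\ge B$ everywhere.*

*(W2) $U$ has exactly one critical point $\xi_j^*$ in $J_j$, which is nondegenerate. The interval $J_j':=J_j\cap\{|U|\ge B\}$ has length at least $\ell_j/2$.*

*(W3) $\ell_j\kappa_j\le c/B$.*

**Step 1: Preparation.** The error $y:=u-\bar u$ satisfies
$$y_t=\varepsilon(\bar u+y)y_{xx}+g(\bar u+y)y_x+F(x,t,y),\tag{4}$$
where $F$ is smooth and $|F|\le C|y|(1+|y|^n+|y|^{p-1})$.

By comparison, a solution with bounded Neumann or Dirichlet inputs exists for a time that depends only on bounds for the inputs and for $|u_0|$. Within an arbitrarily short time, we can thus bring first $y_x(0,t)$ and then $y(1,t)$ smoothly to zero. We keep both conditions and restart the clock a little later. The resulting solution $y^0$ is smooth. If it vanishes identically, we are done. Otherwise, by Lemma 11, $y^0(\cdot,0)$ has a finite number $k\ge1$ of zeros in $[0,1]$.

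Fix $M>\max|y^0(\cdot,0)|$, and $L$ such that $|F|\le L|y|$ for $|y|\le3M$. From now on, $T\le1$ denotes a time so small that $e^{LT}\le2$, that $|y^0|<M$ on $R:=[0,1]\times[0,T]$, and that $3T$ is less than the remaining control time.

The boundary of $R$ consists of two arcs from $(0,0)$ to $(1,T)$. The arc $\Gamma_{\rm in}$ is the bottom followed by the right side. The arc $\Gamma_{\rm out}$ is the left side followed by the top.

**Step 2: A best approximation problem.** For a polynomial $P$ of degree less than $N$, let $y^P$ solve (4) with the initial value of $y^0$ and with
$$y_x(0,t)=0,\qquad y(1,t)=v_P(t):=\big[t(T/2-t)\big]_+^5\,P(t).$$
When $y^P$ exists on $R$, it is of class $C^4$. Define
$$\mathcal K_N:=\{P:\ y^P\text{ exists on }R,\ |y^P|\le3M\text{ on }\Gamma_{\rm out}\},\qquad \eta_N:=\inf_{P\in\mathcal K_N}\max_x|y^P(x,T)|.$$
The sequence $\eta_N$ is nonincreasing. Since $0\in\mathcal K_N$, we have $\eta_N<M$.

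We will use the following fact about $y=y^P$.

> **(P)** If $0<|y(e)|\le3M$ at a point $e=(x_e,t_e)$, then $e$ is joined to $\Gamma_{\rm in}$ by a path on which $|y|>|y(e)|/3$. The same holds in every rectangle $[0,1]\times[t,T]$ containing $e$.

Indeed, $\frac23|y(e)|\exp(L(t-t_e))$ is a supersolution of (4) for $t\le t_e$, and its negative is a subsolution. So (P) follows from Lemma 10.

**Lemma 3.** *The set $\mathcal K_N$ is compact. In Case Ia, moreover, $|y^P|\le C$ for $t\ge3T/4$, with $C$ independent of $N$ and $P$.*

**Lemma 4.** *If $P$ attains $\eta_N>0$, then $y^P(\cdot,T)$ takes the values $\eta_N$ and $-\eta_N$ alternately at $N+1$ points.*

**Step 3: $\eta_N\to0$.** In Case Ia, Lemma 3 and parabolic regularity bound $y^P_x(\cdot,T)$ independently of $N$. Lemma 4 then gives $\eta_N\le C/N$.

In Cases Ib and Ic, suppose that $\eta_N\ge\eta>0$ for all $N$, and let $y$ correspond to a minimizer. Let $t\in(T/2,T)$. By Lemma 4 and (P), $y(\cdot,t)$ has at least $N+1$ nodal intervals on which $\max|y|>\eta/3$. By Lemma 10, it has at most $N+k-1$ sign changes, since this is true along $\Gamma_{\rm in}$. By Lemma 11, multiple zeros therefore occur at no more than $k-1$ of these times.

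Set $\tau:=T/(6k)$, which is independent of $N$. There is an interval $[t_0,t_0+2\tau]\subset(T/2,T)$ free of multiple zeros. On it, the nodal intervals move smoothly and their number is a constant between $N+1$ and $N+k$. At each time, at most $k$ of them have $\max|y|\le\eta/3$.

Take $B$ large, take $c$ and $U$ from Lemma 2, and set $D:=c\tau/3$. Both $1$ and the $\ell_j$ are at most $c/B$, which is small compared with $D$. Hence we can choose $j_0$ such that
$$J_{j_0-1}\cup J_{j_0}\cup J_{j_0+1}\subset[D+1,3D],\qquad(-1)^{j_0}y(0,t_0)>0.\tag{5}$$
Label the nodal intervals of $y(\cdot,t)$ from left to right as $I_{j_0}(t),I_{j_0+1}(t),\dots$, and put
$$\mathcal J:=\{j:J_j\subset[3D+1,4D]\},\qquad S:=\sum_{j\in\mathcal J}\ell_j\ge D/2.$$

The next two lemmas hold for $B$ large, independently of $N$, and then for $N$ large depending on $U$. The first says that few humps of $y$ are much taller than the corresponding humps of the wave. The second says that the other humps are seldom thin.

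**Lemma 5.** *For every $t\in[t_0+\tau,t_0+2\tau]$, the sum of $\ell_j$ over those $j\in\mathcal J$ with $\max_{I_j(t)}|y|>2A_j$ is at most $4$.*

**Lemma 6.** *There is $\delta>0$, independent of $B$ and $N$, with the following property. For each $j\in\mathcal J$, the set $\mathcal T_j$ of times $t\in[t_0+\tau,t_0+2\tau]$ at which*
$$\eta/3\le\max_{I_j(t)}|y|\le2A_j\qquad\text{and}\qquad|I_j(t)|\le\delta/\kappa_j$$
*has measure at most $\tau/2$.*

By (W3) and $\sum_j|I_j|\le1$, the indices with $|I_j(t)|>\delta/\kappa_j$ contribute at most $c/(B\delta)$ to $S$. Those with $\max_{I_j(t)}|y|<\eta/3$ contribute at most $kc/B$. With Lemma 5, this gives
$$S\le4+\Big(k+\frac1\delta\Big)\frac cB+\sum_{j\in\mathcal J}\ell_j\mathbf 1_{\mathcal T_j}(t).$$
We average over $t\in[t_0+\tau,t_0+2\tau]$ and use Lemma 6 and $c\ge B$:
$$\frac{c\tau}{12}\le\frac S2\le\Big(4+k+\frac1\delta\Big)\frac cB.$$
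This is false for large $B$. Hence $\eta_N\to0$.

**Step 4: Exact control.** We apply a minimizing input and then keep $y(1,t)=0$ on $[T,2T]$. By comparison, $|y|\le2\eta_N$ there. Parabolic regularity gives $\|y(\cdot,2T)\|\to0$ as $N\to\infty$. For large $N$, Lemma 1 steers $y$ to zero at time $3T$, after which we follow $\bar u$. This proves Property 3.

### 4.2 Proof in Case II (Controllability with a minimal time)

We may assume $\gamma>0$. Recall that $n$ is odd and $|f(u)|\le C(1+u^{n+1})$. For $m$ large and then $\Lambda$ large, $\Lambda e^{m(1-x)}$ is a supersolution of (1) and $-\Lambda e^{mx}$ is a subsolution. In both, the convection term dominates.

We bring both Dirichlet traces smoothly to zero and keep them there. The solution is then complete and bounded. By Zelenyak's theorem (Appendix A), it converges to a steady state with zero boundary values. This steady state has a critical point, so it is a translate of some $\phi_A$. Here $\phi_A$ is the maximal solution of (3) with $c=0$, $\phi_A(0)=A$ and $\phi_A'(0)=0$.

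**Lemma 7.** *In Case II, every $\phi_A$ is defined on an unbounded interval.*

The set of pairs $(A,s)$ such that $\phi_A$ is defined on $[s,s+1]$ is open. By Lemma 7, its fiber over each $A\in\mathbb R$ is a nonempty interval. The set is therefore path connected. So the limit of our solution is joined to $\phi_0=0$ by a compact path of steady states on $[0,1]$. Lemma 1 holds with a uniform $\delta$ along this path. Its compatibility condition can be arranged beforehand by a small change of $v_0$. Finitely many applications of the lemma prove Property 2.

To disprove Property 3, choose smooth functions $\psi_+$ on $(0,1]$ and $\psi_-$ on $[0,1)$ such that $\psi_-\le\psi_+$ and
$$\psi_+=x^{-2}\text{ near }0,\qquad\psi_-=-(1-x)^{-2}\text{ near }1,\qquad\psi_+(1/3)=-1,\qquad\psi_-(2/3)=1.$$
At distance $r$ from either singularity, the convection term has size $r^{-2n-3}$ and the other terms are $O(r^{-2n-2})$. Hence, for some $C_0$ and for $t\le1/C_0$, the function $\psi_++C_0t$ is a supersolution and $\psi_--C_0t$ is a subsolution.

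Let $u_0>\psi_-$, and suppose that $u(\cdot,T)=0$ with $T<1/C_0$. By Lemma 10, a path on which $u<\psi_--C_0t$ joins $(2/3,T)$ to the left side. Another path, on which $u>\psi_++C_0t$, joins $(1/3,T)$ to the bottom or to the right side. These paths must meet, which contradicts $\psi_-\le\psi_+$.

### 4.3 Proof in Case III (Unavoidable blow-up)

**Case IIIa.** Let $E(u):=\int_0^u1/\varepsilon$, $G(u):=\int_0^ug/\varepsilon$ and $\varphi:=(x(1-x))^{2p}$. Then $|\varphi'|+|\varphi''|\le C\varphi^{1-1/p}$. Since $n+1\le p-1$, we also have $|u|+|G(u)|\le C(1+|u|^{p-1})$. For $I(t):=\int_0^1E(u)\varphi\,dx$, the inequalities of Young and Jensen give
$$\dot I=\int_0^1\Big(u\varphi''-G(u)\varphi'+\frac{f(u)}{\varepsilon(u)}\varphi\Big)dx\ge\frac1C\int_0^1u^p\varphi\,dx-C\ge\frac{|I|^p}C-C.$$
The inputs do not appear. If $I(0)$ is large, $I$ blows up before time $T$.

**Case IIIb.** We may assume $\gamma>0$. A decreasing steady state satisfies $\phi'=-K(\phi)$, where
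$$\varepsilon K'=g-f/K.\tag{6}$$

**Lemma 8.** *If $K(0)$ is large, the solution of (6) is positive on $\mathbb R$. As $|u|\to\infty$, $K/u^{n+1}$ has a positive limit and $uK'/K\to n+1$. Moreover, $\int_{\mathbb R}du/K\to0$ as $K(0)\to\infty$.*

Fix two such solutions $K_1<K$ with $\int_{\mathbb R}du/K_1<1/4$. Their difference satisfies $(K-K_1)'=f\,(K-K_1)/(\varepsilon KK_1)$, so it increases with $|u|$ for large $|u|$. Thus $K-K_1\ge c_0>0$.

Let $u$ be a solution with constant $u_0$. We claim that $u_x\ge-K_1(u)$ for $x\in[1/4,3/4]$. Given such a point $(x_0,t_0)$, solve $\phi'=-K_1(\phi)$ with $\phi(x_0)=u(x_0,t_0)$. This steady state falls from $+\infty$ to $-\infty$ on a subinterval of $(0,1)$. Along the parabolic boundary of the corresponding strip, $u-\phi$ changes sign once, from negative to positive. By Lemma 10, it cannot pass from positive to negative at time $t_0$. This proves the claim, and hence
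$$q:=u_x+K(u)\ge c_0\qquad\text{for }x\in[1/4,3/4].\tag{7}$$

Set $\mu:=f/K$ and $w:=u_x=q-K$. By (6), equation (1) reads $u_t=\varepsilon q_x+\mu q$. Since $q_t=(u_t)_x+K'u_t$, we obtain
$$\mathcal Lq=\mu'q^2+\nu q,\qquad\mathcal L:=\partial_t-\varepsilon\partial_x^2-(g+\varepsilon'w)\partial_x,\qquad\nu:=2fK'/K-f'.\tag{8}$$
By Lemma 8, $\mu'\sim\lambda(p-n-1)u^{p-1}/K$ and $\nu\sim\lambda(2n+2-p)u^{p-1}$ as $|u|\to\infty$. Since $n+2\le p\le2n+1$,
$$\mu'\ge1/C,\qquad\nu\ge u^{n+1}/C\qquad\text{for large }|u|.\tag{9}$$
Thus the equation for $q$ has a quadratic source of one sign for large $|u|$, although $f$ takes both signs. The next lemma exploits this.

**Lemma 9.** *For every small $T>0$, there is a smooth function $\Phi(x,t,u)$ on $[1/4,3/4]\times[0,T)\times\mathbb R$ such that:*

- *$\Phi$ is bounded at $t=0$, and $\Phi<c_0$ at $x=1/4$ and $x=3/4$.*
- *$\inf_u\Phi(1/2,t,u)\to\infty$ as $t\to T$.*
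- *For any solution, $\mathcal L[\Phi(x,t,u(x,t))]<\mu'\Phi^2+\nu\Phi$ wherever $q=\Phi$.*

If the constant $u_0$ is large, then $q=K(u_0)>\Phi$ at $t=0$. By (7), a first contact between $q$ and $\Phi$ would occur at an interior point, where $\mathcal L(q-\Phi)\le0$. This contradicts (8) and Lemma 9. So $q>\Phi$ for $t<T$, and the solution cannot exist on $[0,T]$. This completes the proof of Theorem 1. ∎

## 5 Conclusion

We characterized the equations with polynomial convection and superlinear polynomial source that boundary control can stabilize globally. A limited region of attraction is unavoidable exactly in Case III. In all other cases, it is a feature of the chosen controller. Finding an explicit global feedback in those cases remains open, as does the classification for unbounded diffusion coefficients. Our arguments rely on planar topology and do not extend as they stand to higher-dimensional domains.

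## Appendix A. Useful results

We use the standard theory of (1) from [13]. With compatible Dirichlet or Neumann data, solutions exist locally, depend differentiably on the data, obey the comparison principle, and can be continued while bounded. Bounds on a solution and on its data give Schauder bounds on its derivatives. We also use Zelenyak's theorem [15]: a bounded complete solution with constant Dirichlet data converges to a steady state. By regularity, the convergence holds in every $C^m[0,1]$.

**Lemma 10 (Paths).** *Let $z_t\le az_{xx}+bz_x+rz$ on a closed rectangle, with bounded coefficients and $a>0$. Every point $e=(x_e,t_e)$ with $z(e)>0$ is joined, within $\{z>0,\ t\le t_e\}$, to the bottom or to a lateral side. If $z_x=0$ on the left side, the path can be chosen to end on the bottom or on the right side.*

*Proof.* Otherwise, for $\Lambda>\sup r$, the function $\exp(-\Lambda t)z$ would attain a positive maximum on the component of $e$. It would do so at a point where its time derivative is nonnegative, $z_x=0$ and $z_{xx}\le0$. This contradicts the inequality. ∎

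Paths of opposite signs cannot cross. So points of alternating signs are joined to boundary points with the same signs, in the same order.

**Lemma 11 (Zero number [16,17]).** *Let $z\not\equiv0$ solve a linear uniformly parabolic equation with $C^2$ coefficients on $[a,b]\times[t_0,t_1]$. Suppose that on each lateral side either $z\equiv0$, or $z_x\equiv0$, or $z$ never vanishes. For $t>t_0$, the number of zeros of $z(\cdot,t)$ in $[a,b]$ is finite and nonincreasing. It drops strictly across each time at which there is a multiple zero.*

In the next lemma, profiles of a given speed are parametrized by their Cauchy data at one point.

**Lemma 12 (Tangencies).** *Let $u\in C^3$ solve (1) on a closed rectangle. Let $U$ be a profile of speed $c>0$ defined on the range of $x+ct$. For almost every profile $\tilde U$ near $U$, the function $d:=\tilde U(x+ct)-u$ has the following properties. It is nonzero at the corners and has only simple zeros along each side. The zeros of $Z_d$ are interior, finite in number, and of positive Jacobian with respect to $(x,t)$. In particular, their number is the winding number of $Z_d$ along the boundary.*

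*Proof.* Let $h(x,t)$ be the parameter of the profile whose value and slope at $x+ct$ are $(u,u_x)(x,t)$. This is a $C^1$ map on the relatively open set where that profile is near $U$. The zeros of $Z_d$ are the preimages under $h$ of the parameter of $\tilde U$. By Sard's theorem, they are nondegenerate for almost every parameter. The parameters excluded by the boundary requirements lie on $C^1$ curves, so they form a null set. At a zero of $Z_d$, equation (1) gives $d_t=\varepsilon(u)d_{xx}$. The Jacobian there is $d_{xx}d_t-d_{xt}d_x=\varepsilon(u)d_{xx}^2\ge0$. ∎

We call such profiles *generic*.

**Lemma 13 (Linear controllability [18]).** *Consider $z_t=z_{xx}+bz_x+rz+h\mathbf 1_\omega$ on a bounded interval, with homogeneous Neumann conditions, bounded $b,r$, and $\omega$ open and nonempty. For $\tau\le1$, every $z_0\in L^2$ is steered to zero in time $\tau$ by a control with $|h|_{L^2}\le e^{C/\tau}|z_0|_{L^2}$. The constant depends only on the interval, on $\omega$, and on bounds for $b,r$.*

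## Appendix B. Proof of lemmas

### B.1 Proof of Lemma 1

We use a standard time iteration; see [19]. Consider a time interval of length $\tau$ with initial error $y_0$, where $y_0'(0)=0$.

In the linearization of (1) about $\bar u$, the variable $X=\int_0^x\varepsilon(\bar u)^{-1/2}$ makes the diffusion coefficient equal to $1$ and fixes the left boundary. Extend the coefficients and $y_0$ to a longer interval, and apply Lemma 13 with $\omega$ away from the physical domain. Restriction and local Schauder estimates give a solution $z$ of the linearized equation that goes from $y_0$ to $0$ and has $z_x(0,t)=0$. Its $\mathcal H^{2+\beta,1+\beta/2}$ norm is at most $e^{C/\tau}\|y_0\|$.

Now solve (1) with the initial and Neumann data of $\bar u+z$. The remainder $r=u-\bar u-z$ has zero data and solves the linearized equation with a source that is quadratic in $z+r$. If $z$ is small, Schauder estimates and a contraction argument bound the norm of $r$ by $C$ times the square of the norm of $z$. The terminal error is thus at most $e^{C/\tau}\|y_0\|^2$.

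We repeat this on consecutive intervals of lengths $T/(j(j+1))$, $j\ge1$. The errors satisfy $\delta_{j+1}\le e^{Cj^2}\delta_j^2$, and hence $\delta_j\le(C\delta_1)^{2^{j-1}}$. For small $\delta_1$, every step is admissible and the Hölder norms of $u-\bar u$ on the pieces have sum at most $C\delta_1$. The concatenation is the required solution. ∎

### B.2 Proof of Lemma 2

For large $B$, (W1) implies that $UU''<0$ at every critical point. The first assertion of (W2) therefore needs no separate proof.

**(i) Suppose that $p>2n+1$, or that $p=2n+1$ with $n$ odd.** For large $A$, put $\omega=A^{(p-1)/2}$, $\theta=c/\omega$ and $U(\xi)=AV(\omega\xi)$. Then
$$\varepsilon(AV)V''+\big(g(AV)/\omega-\theta\big)V'+f(AV)/A^p=0.\tag{10}$$
As $(A,\theta)\to(\infty,0)$, the limiting equation is
$$\varepsilon_\infty V''+\gamma_*V^nV'+\lambda V^p=0,$$
where $\gamma_*=\gamma$ if $p=2n+1$ and $\gamma_*=0$ otherwise.

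The limiting orbit through $(V,V')=(1,0)$ is periodic. This is clear if $\gamma_*=0$. Otherwise, since $\gamma^2<\gamma_c^2$, the quantity $(n+1)V'^2-VV''$ is a positive definite quadratic form in $(V',V^{n+1})$. So the vector field is transverse to the orbits of the scaling $(V,V')\mapsto(sV,s^{n+1}V')$. This scaling preserves the phase portrait, so every nonzero orbit turns around the origin. The symmetry $V(\xi)\mapsto-V(-\xi)$ then closes the orbit.

The coefficients of (10) are locally bounded and converge locally uniformly away from $V=0$, which the limiting orbit crosses transversally. Hence the solution of (10) starting at $(1,0)$ converges in $C^1$ to the periodic one on bounded intervals. Let $\Pi(A,\theta)$ be the value of its next maximum. Then $\Pi(A,0)\to1$.

Let $a=(g(AV)/\omega-\theta)/\varepsilon(AV)$ and $W=V'\partial_\theta V'-V''\partial_\theta V$. Differentiating (10) gives
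$$W'=-aW+V'^2/\varepsilon(AV),\qquad W(0)=0.$$
At the next maximum, $W=|V''|\,\partial_\theta\Pi$. Therefore $1/C\le\partial_\theta\Pi\le C$ for large $A$ and small $|\theta|$. So there is $\theta(A)\to0$ with $\Pi(A,\theta(A))=1$. This is a periodic profile of speed $c(A):=\omega\theta(A)$.

Suppose first that $c(A)$ is unbounded as $A\to\infty$. Reflection reverses speeds, so we may assume that $c(A)\to+\infty$ along a sequence. We take the corresponding periodic profiles.

Suppose instead that $|c(A)|\le\bar c$ for large $A$. Fix any $c>\bar c$ and start a profile of speed $c$ at a very large maximum. Its successive maxima $a_m$, with $\omega_m=a_m^{(p-1)/2}$, satisfy
$$1\le a_{m+1}/a_m\le1+Cc/\omega_m,\qquad\text{so}\qquad\omega_{m+1}\le\omega_m+Cc.$$
The $m$-th turn has length comparable to $1/\omega_m$. These lengths have infinite sum, so the profile exists on a half-line.

In both situations, we place the origin at a zero with $U'>0$. Each rescaled turn is $C^1$-close to the limiting orbit. This gives (W1) and (W2) for large amplitudes, as well as $\ell_j\kappa_j\le C$. Taking $c\ge CB$ gives (W3).

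**(ii) Suppose that $n$ is even and $n+1<p\le2n+1$.** Reflect so that $\gamma>0$. We use the classical trapping argument for Liénard systems. Put $c=\gamma A^n$ and $U(\xi)=AV(c\xi)$. With $\sigma:=A^{p-1-2n}\le1$, equation (3) becomes
$$V'=Y-G(V),\qquad Y'=-\sigma b(V),$$
where
$$G(V)=\int_0^V\frac{g(As)/c-1}{\varepsilon(As)}\,ds,\qquad b(V)=\frac{f(AV)}{\gamma^2A^p\varepsilon(AV)}.$$
As $A\to\infty$, locally uniformly,
$$G\to\frac1{\varepsilon_\infty}\Big(\frac{V^{n+1}}{n+1}-V\Big),\qquad b\to\frac{\lambda V^p}{\gamma^2\varepsilon_\infty}.$$
Also, $G(V)\ge V$ for $V\ge V_*$, with $V_*\ge1$ independent of $A$. Fix a small $v>0$ and set $d=v/(3\varepsilon_\infty)$. For large $A$,
$$G\le0\ \text{ and }\ |b|\le\frac{d^2}{4v}\ \text{ on }[0,v],\qquad G(v)\le-\tfrac{11}4d,\qquad G\ge-\tfrac74d\ \text{ on }[0,v/2].$$

We claim that, for a suitable $H$ independent of $A$, an orbit starting at $(0,Y_0)$ with $Y_0\in[d,H]$ next meets $V=0$ at $(0,-Y_1)$ with $Y_1\in[d,H]$.

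As long as $V\le v$ and $Y\ge d/2$, we have $V'\ge d/2$ and $|dY/dV|\le d/(2v)$. So the orbit reaches $V=v$. While $V\ge v/2$, $Y$ decreases at a rate of at least $\sigma/C$, and $V\le\max(V_*,H+d)$. Since $V'\le Y+C$, the orbit must return to $V=v/2$. On the way, it crosses $V=v$ with $V'\le0$, so it arrives with $Y\le G(v)$. From there to $V=0$, we have $V'\le-d/2$ and $Y$ changes by at most $d/4$. Thus $Y_1\ge d$.

For the upper bound, the derivative of $Y^2/2+\sigma\int_0^Vb$ is $GY'$. Hence $Y_1^2-Y_0^2=2\int G\,dY$. Let $G_*$ bound $|G|$ on $[0,V_*]$. The total variation of $Y$ while $V\le V_*$ is bounded by a constant $C_1$ independent of $H$, for three reasons:

- It is at most $d$ in the strip $V\le v/2$.
- During the passage through $V\ge v/2$, $Y$ is monotone, so the range $|Y|\le G_*+1$ contributes at most $2G_*+2$.
- In each of the ranges $\pm Y>G_*+1$, we have $\pm V'\ge1$ in the strip $V\le V_*$. So that strip is crossed at most once, with $|dY/dV|\le C$.

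While $V\ge V_*$, we have $G\ge1$, and $Y$ decreases there by at least $Y_0+Y_1-C_1$. Therefore
$$Y_1^2-Y_0^2\le2(G_*+1)C_1-2Y_1.$$
The claim follows with $H=\max(d,(G_*+1)C_1)$.

The same argument applies in $V<0$, so the orbit oscillates forever. Each half-turn has $|V|\le C$ and lasts between $1/C$ and $C/\sigma$. Moreover, $|V'|\ge d/2$ whenever $|V|\le v/2$. This gives (W1) and (W2) for large $A$. Finally,
$$\ell_j\kappa_j\le\frac{CA^{(p-1)/2}}{c\,\sigma}\le Cc\,A^{-(p-1)/2},$$
which gives (W3). ∎

### B.3 Proof of Lemma 3

By Schauder estimates, compactness follows once $P$ and $\max_R|y^P|$ are bounded on $\mathcal K_N$.

**Case Ia.** We use only the inequalities $g(\bar u+y)\ge\gamma y^n/2-C$ and $|F|\le C|y|(1+y^n)$, whose right-hand sides are even in $y$. They show that, for suitable $m$ and $\Lambda_*$, the function $\Lambda(t)e^{m(1-x)}$ is a supersolution of (4) whenever $\Lambda\ge\Lambda_*$ and $\dot\Lambda\ge-\Lambda^{n+1}$. Its negative is a subsolution. Their slopes at $x=0$ have the signs required by the Neumann condition.

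A constant $\Lambda$ bounds $y^P$ in terms of $P$. The choice $\Lambda=\Lambda_*+(t-t')^{-1/n}$ shows that
$$\pm v_P\le0\text{ on }[t',t]\quad\Longrightarrow\quad\pm y^P(\cdot,t)\le C\big(1+(t-t')^{-1/n}\big).\tag{11}$$
With $t'=T/2$, this proves the second assertion of the lemma.

Suppose that $\mathcal K_N$ is unbounded. Along a sequence, and up to a change of sign, $v_P\to+\infty$ uniformly on some interval $[t'-h,t'+h]$. By (11), $y^P(\cdot,t')\ge1-C_1$ for a fixed $C_1\ge1$. Let $C_2\ge1$ bound $|F|$ for $|y|\le C_1+1$, and let $h'=\min(h,1/C_2)$. On $[t',t'+h']$, set
$$\psi=\Psi-C_1-C_2(t-t'),\qquad\Psi=\exp\big(m[x-1+2(t-t')/h']\big).$$
Then $\psi$ is a subsolution provided that
$$m\Psi\big(m\inf\varepsilon-2/h'-C+\gamma\psi^n/2\big)+C_2\ge|F(x,t,\psi)|.$$
This holds for large $m$. Indeed, $|F|\le C_2$ where $\Psi\le1$, and $|F|\le C\Psi(1+\psi^n)$ where $\Psi\ge1$. Also, $\psi_x>0$, $\psi\le y^P$ at time $t'$, and $\psi(1,t)\le e^{2m}\le v_P$ far along the sequence. Comparison gives $y^P(0,t'+h')\ge e^m-C_1-1$. For large $m$ this exceeds $3M$, a contradiction.

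**Cases Ib and Ic.** Let $u=\bar u+y^P$ with $P\in\mathcal K_N$. Choose $B_0$, independent of $P$, that bounds $|u|+|u_x|$ on the bottom and the left side, $|u|$ on the top, and $|\bar u|+|\bar u_t|$ on $R$. Take $U$ from Lemma 2 with $B$ much larger than $B_0$ and $1/T$.

Let $\tilde U$ be a generic profile close to a translate $U(\cdot+s)$, $s\ge0$, and let $d=\tilde U(x+ct)-u$. The laps of $\tilde U$ in $[0,1+cT]$ have length at most $3c/B$. Each has at least one critical endpoint, where $|\tilde U|>B_0$.

Parametrize both $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ by $\xi=x+ct$, and let a prime denote the derivative along the arc. Counting the crossings of the real axis by $Z_d$, Lemma 12 gives
$$2\,\#\{Z_d=0\}=\sum_{\Gamma_{\rm in}\cap\{d=0\}}\operatorname{sgn}(d_xd')-\sum_{\Gamma_{\rm out}\cap\{d=0\}}\operatorname{sgn}(d_xd').$$
On the top, each summand equals $1$. At a zero on the left side, (W1) shows that $d_x$ has the sign of $\tilde U'$. So the second sum is at least $\sum\operatorname{sgn}(\tilde U'd')$. Since $d$ has the sign of $\tilde U$ at critical points, this last sum equals the number $\mathcal N$ of laps at whose ends $d|_{\Gamma_{\rm out}}$ has opposite signs. Hence
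$$0\le2\,\#\{Z_d=0\}\le\#\big(\Gamma_{\rm in}\cap\{d=0\}\big)-\mathcal N.\tag{12}$$
Every lap, except possibly the first and the last, is counted in $\mathcal N$. On any subarc where $|u|+|u'|\le B_0$, $d'$ has the sign of $\tilde U'$ at each zero of $d$. So $d$ has at most one zero per lap on such a subarc.

*Bound on $P$.* Suppose that $|P|\to\infty$ along a sequence, and choose generic profiles $\tilde U\to U$. On $\{1\}\times[0,T/2]$, a subsequence of $d/|P|$ converges, with all derivatives, to a nonzero polynomial of degree at most $N+9$. By Rolle's theorem, $d$ eventually has at most $N+9$ zeros there. On the rest of $\Gamma_{\rm in}$, it has at most one zero per lap.

By (12), at most $N+11$ laps are then contained in $(1,1+cT/2)$. But there are at least $BT/6-2$ of them. This is a contradiction if $B$ was chosen large enough in terms of $N$.

*Bound on $u$.* Since $P$ is bounded, we can enlarge $B_0$, and then $B$, so that $|u|+|u'|\le B_0$ on all of $\Gamma_{\rm in}$. At the ends of each lap, $d$ now has the same signs on the two arcs. So $d$ has exactly $\mathcal N$ zeros on $\Gamma_{\rm in}$. By (12), $Z_d$ has no zero, for any generic profile near any translate.

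Choose a maximum point $\xi^*\ge1+cT$ of $U$, and let $A=U(\xi^*)>B_0$. Suppose that $\max_Ru>A$. The Lipschitz function $m(t)=\max_xu(x,t)$ then crosses the level $A$ upward. So there are times at which $\dot m(t)>0$ and $m(t)$ is arbitrarily close to $A$. At a corresponding maximum point $(x,t)$, which is interior, we have $u_x=0$ and $u_t>0$.

The profile with value $m(t)$ and slope $0$ at $x+ct$ is close to the translate of $U$ with $s=\xi^*-x-ct$. For this profile, $Z_d$ vanishes at $(x,t)$, with Jacobian $u_t^2/\varepsilon(u)>0$. This zero persists for nearby generic profiles, which is a contradiction. Thus $u\le A$. A minimum of $U$ gives a lower bound in the same way. ∎

### B.4 Proof of Lemma 4

Let $z^Q$ be the derivative of $P\mapsto y^P$ in the direction $Q$. It solves a linear parabolic equation with zero initial value, $z_x(0,t)=0$ and $z(1,t)=v_Q(t)$. Let $\Gamma^\circ$ be $\Gamma_{\rm out}$ without its two endpoints.

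**Claim.** *If $Q\ne0$, then $z=z^Q$ has at most $N-1$ zeros on $\Gamma^\circ$.*

First, $z(\cdot,t)\not\equiv0$ for $0<t\le T/2$. Otherwise, the equation would make all left time derivatives of $z$ vanish at that time, whereas $v_Q$ is a nonzero polynomial on $[0,T/2]$. By Lemma 11, the same is true for $t>T/2$.

Let $s(t)$ be the number of sign changes of $z(\cdot,t)$. By Lemma 10, $s(t)=0$ for small $t$, and
$$s(t')\le s(t)+\#\{\text{roots of }Q\text{ in }[t,t')\}\qquad(0<t<t').$$

Suppose that $z(0,t^*)=0$, and choose $x_1\in(0,1)$ with $z(x_1,t^*)\ne0$. Apply Lemma 11 on $[0,x_1]$ and Lemma 10 on $[x_1,1]$. This gives times $t<t^*$, arbitrarily close to $t^*$, with $s(t^*)\le s(t)-1$, because the zero at $x=0$ is not a sign change. Likewise, by Lemma 11, the number of zeros of $z(\cdot,T)$ in $[0,1)$ is at most $s(t)$ for suitable $t<T$ arbitrarily close to $T$.

Adding these inequalities, the number of zeros on $\Gamma^\circ$ is at most the number of roots of $Q$. This proves the claim.

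Now let $y=y^P$ correspond to a minimizer. Let $E\subset\Gamma^\circ$ be the compact set of points on the left side where $|y|=3M$, together with those on the top where $|y|=\eta_N$. No $Q$ has $yz^Q<0$ throughout $E$, since $P+hQ$ would be admissible and better for small $h>0$. By separation and Carathéodory's theorem, there are points $e_0,\dots,e_m\in E$, ordered along $\Gamma^\circ$, with $m\le N$, and weights $\alpha_i>0$, such that
$$\sum_i\alpha_i\operatorname{sgn}y(e_i)\,z^Q(e_i)=0\qquad\text{for all }Q.$$

By the claim, any $N$ evaluations on $\Gamma^\circ$ are linearly independent, so $m=N$. Choose $Q\ne0$ such that $z^Q$ vanishes at all these points except $e_i$ and $e_{i+1}$. It has no further zero, so it has the same sign at those two points. Hence the signs of $y(e_i)$ alternate.

If $|y(e_i)|=3M$ for some $i$, then $|y(e_0)|=3M$. By (P), a path on which $|y|>M$ joins $e_0$ to $\Gamma_{\rm in}$. It cannot end on the bottom, so it ends on the right side. The paths from $e_1,\dots,e_N$ then end successively higher on that side. This gives $N$ sign changes of $P$, which is impossible. So all the $e_i$ lie on the top, with $|y(e_i)|=\eta_N$. ∎

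### B.5 Proof of Lemma 5

Translate time so that the given instant is $\tau$, and work on $[0,1]\times[0,\tau]$. There $Z_y\ne0$. Let $\theta_y$ be the continuous argument of $Z_y$ that lies in $(j\pi,(j+1)\pi)$ on $I_j$. Let $\Theta$ be the continuous argument of $U'+iU$ with $\Theta(\xi_j)=j\pi$. As the space variable increases, such arguments cross multiples of $\pi$ only upward.

Fix $s\in[0,D]$. Take a generic profile $\tilde U$ close to $U(\cdot+s)$, and set $V=\tilde U(x+ct)-\bar u$. We may also assume that $V$ and $y$ have no common zero on the top. For large $B$, (W1) gives $|Z_V|>3M$ and a continuous argument $\theta_V$ with
$$|\theta_V-\Theta(x+ct+s)|<\pi/2.$$
Define
$$H:=\log|Z_y/Z_V|+i(\theta_y-\theta_V).$$
At a zero of $H$, we have $Z_{V-y}=0$ and $dH=-dZ_{V-y}/Z_y$. By Lemma 12, the winding number of $H$ along the boundary is therefore nonnegative.

We compute this number from the crossings of the positive real axis. There are none on three of the sides:

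- On the left side, $\operatorname{Re}H<0$, because $|Z_y|\le3M$.
- On the bottom, $\operatorname{Im}H>0$, by (5).
- On the right side, $\operatorname{Im}H>\pi$ for large $N$, because $\theta_y\ge(j_0+N)\pi$.

On the top, let $\Omega$ be the set where $\theta_y$ and $\theta_V$ lie in a common interval $(j\pi,(j+1)\pi)$ and $y/V>1$. All crossings occur in $\Omega$. By (5), $\operatorname{Im}H<-\pi$ at the top left corner, so the closure of $\Omega$ lies in $(0,1)$.

At each endpoint of a component of $\Omega$, either $y=V$ or $V=0$. Since $(\log(y/V))_x=\cot\theta_y-\cot\theta_V$, the sign of $\operatorname{Im}H$ at the endpoints is as follows.

| | left endpoint | right endpoint |
|---|---|---|
| $y=V$ | $-$ | $+$ |
| $V=0$ | $+$ | $-$ |

The top is traversed from right to left. So a component with $y=V$ at both ends contributes $-1$ to the winding number. One with $V=0$ at both ends contributes $+1$, and the others contribute $0$. Consequently, components of the first kind are no more numerous than those of the second kind.

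Call $j\in\mathcal J$ *tall* if $\max_{I_j}|y|>2A_j$. Suppose that $j$ is tall and $\overline{I_j}+3D+s\subset J_j'$. On $\overline{I_j}$, we then have $\theta_V\in(j\pi,(j+1)\pi)$ and $0<|V|\le2A_j$. So $I_j$ contains a component of the first kind.

Each $I_j$ contains at most one component of the second kind. On such a component, $\theta_V$ runs from $j\pi$ to $(j+1)\pi$. So $\Theta$ takes the value $(j+\frac12)\pi$, which means that $\xi_j^*\in I_j+3D+s$. We have shown that, for every $s\in[0,D]$,
$$\#\{j\text{ tall}:\overline{I_j}+3D+s\subset J_j'\}\le\#\{j:\xi_j^*\in I_j+3D+s\}.$$

For $j\in\mathcal J$, every $s$ satisfying the inclusion on the left belongs to $[0,D]$. Integrating in $s$ and using (W2), we obtain
$$\sum_{j\text{ tall}}\big(\ell_j/2-|I_j|\big)\le\sum_j|I_j|\le1.$$
Hence $\sum_{j\text{ tall}}\ell_j\le4$. ∎

### B.6 Proof of Lemma 6

Write $I=I_j(t)$, $\kappa=\kappa_j$ and $\zeta=y^{(p-1)/2}$. Recall that $p$ is odd and that $y$ vanishes at both ends of $I$. Set
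$$W=\int_I\int_0^y\frac{s^{p-2}}{\varepsilon(\bar u+s)}\,ds\,dx,\qquad X=\int_I\zeta_x^2\,dx.$$
Then $W$ is comparable to $\int_I\zeta^2$.

We differentiate $W$ using (4). Diffusion contributes a negative constant times $X$. With $a=g/\varepsilon$, convection contributes
$$\int_Iy^{p-2}a(\bar u+y)y_x\,dx=-\int_I\bar u_x\int_0^ys^{p-2}a'(\bar u+s)\,ds\,dx.$$
Since $n<p-1$, this term and those coming from $F$ and $\bar u_t$ are bounded by $C(1+\max_I\zeta^2)W$. Using $\max_I\zeta^2\le C\sqrt{WX}$ and Young's inequality, we get
$$\dot W\le-X/C+C(W+W^3).$$
The constants depend only on the equation and on $\bar u$.

For $t\in\mathcal T_j$, we have $|\zeta|\le\kappa$. So $W\le C\delta\kappa<\kappa$ if $\delta$ is small. Furthermore,
$$X\ge\frac{W}{C|I|^2}\ge\frac{\kappa^2W}{C\delta^2},\qquad X\ge\frac{\max_I\zeta^2}{|I|}\ge\frac{(\eta/3)^{p-1}\kappa}{\delta}\ge\frac1{\delta^2}.$$
The last inequality holds for large $B$, because $\kappa\ge B$.

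Therefore $\Lambda:=\log(\min(W,\kappa)+\kappa^{-2})$ satisfies, almost everywhere,
$$\dot\Lambda\le C\kappa^2-\frac{\kappa^2}{C\delta^2}\mathbf 1_{\mathcal T_j}.$$
The range of $\Lambda$ has length at most $\log(1+\kappa^3)$. Integration gives
$$|\mathcal T_j|\le C\delta^2\big(\tau+\kappa^{-2}\log(1+\kappa^3)\big).$$
We fix $\delta$ with $C\delta^2\le1/4$ and then take $B$ large. ∎

### B.7 Proof of Lemma 7

We may assume $\gamma>0$. A steady state $\phi$ can be continued while it is bounded, because its equation is linear in $\phi'$.

It also cannot blow up at a finite end of an increasing lap. To see this, let $Y=\phi'+\int_0^\phi g/\varepsilon$. On such a lap, $Y\ge\phi^{n+1}/C-C$. Hence $|Y'|=|f(\phi)|/\varepsilon(\phi)\le C(Y+C)$, and Gronwall's lemma applies.

Suppose that $\phi_A$ has a bounded interval of existence. It is then unbounded at both ends and not periodic. If it had only one critical point, one of its two laps would be increasing, which we have just excluded. So it has a lap with two critical endpoints.

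Call the length of the range of a lap its *height*. The two neighbors of a lap with two critical endpoints cannot both be at least as high as it is. Otherwise their phase curves would be graphs over its range, lying in the same half-plane and vanishing at opposite ends. They would intersect, and $\phi_A$ would be periodic.

So one neighbor is lower. Repeating the argument, the heights decrease in that direction and the ranges are nested. Thus $\phi_A$ is bounded at one end, a contradiction. ∎

### B.8 Proof of Lemma 8

For $u>0$, set $z=K/u^{n+1}$ and $s=\log u$. By Assumption 1, $\varepsilon(u)=\varepsilon_\infty+O(1/u)$. So (6) becomes
$$\frac{dz}{ds}=h(z)+O\big(e^{-s}(1+1/z)\big),\qquad h(z)=\frac{\gamma}{\varepsilon_\infty}-(n+1)z-\frac{\lambda_*}{\varepsilon_\infty z},$$
where $\lambda_*=\lambda$ if $p=2n+1$ and $\lambda_*=0$ otherwise. In Case IIIb, $h$ has a largest positive root $z_*$, and $h<0$ on $(z_*,\infty)$.

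If the root is simple, a constant slightly below $z_*$ is a subsolution for large $s$. If it is double, $z_*+s^{-2}$ is a subsolution for large $s$, because $-2s^{-3}\le-Cs^{-4}-Ce^{-s}$. A solution that lies above this subsolution at some large $s_0$ is global and, by the sign of $h$, converges to $z_*$. Then $dz/ds\to0$, and so $uK'/K\to n+1$.

As $K(0)\to\infty$, $K$ increases to $+\infty$ uniformly on bounded sets. So the preceding paragraph applies when $K(0)$ is large. Since $n$ and $p$ are odd, $K(-u)$ solves an equation with the same leading terms, which settles $u<0$. The last assertion follows by dominated convergence. ∎

### B.9 Proof of Lemma 9

Let $T\le1/2$ and $\rho=\big((x-\frac12)^2+(T-t)^2\big)^{-1/2}\ge1$. Then $|\rho_t|+|\rho_x|\le C\rho^2$ and $|\rho_{xx}|\le C\rho^3$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $m=3p+4$, define
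$$\Phi=h_0e^{-C_1t}\Big(\rho^m+\rho^2\int_0^u\frac{\arctan s}{\varepsilon(s)}\,\chi(s/\rho^3)\,ds\Big).$$
The second term in the parentheses lies between $0$ and $C\rho^5$. It adds convexity in $u$ in the range where (9) gives no information.

At $x=1/4$ and $x=3/4$ we have $\rho\le4$, so we can fix $h_0$ with $\Phi<c_0$ there. We will choose $C_1$ below and then require $e^{C_1T}\le2$. The first two assertions of the lemma are now clear.

With constants independent of $C_1$ and $T$, $\Phi$ is comparable to $\rho^m$, and
$$|\Phi_t+C_1\Phi|+|\Phi_x|\le C\rho\Phi,\qquad|\Phi_{xx}|\le C\rho^2\Phi,\qquad|\Phi_u|+|\Phi_{xu}|\le C\rho^3,$$
$$(\varepsilon\Phi_u)_u\ge\frac{\rho^2\chi(u/\rho^3)}{C(1+u^2)}-\frac C\rho.$$

Since $\mathcal Lu=f-\varepsilon'w^2$, the chain rule gives $\mu'\Phi^2+\nu\Phi-\mathcal L[\Phi]=C_1\Phi+\mathcal R$, where
$$\mathcal R=\mu'\Phi^2+\nu\Phi+(\varepsilon\Phi_u)_uw^2+(g+\varepsilon'w)\Phi_x+\varepsilon\Phi_{xx}+2\varepsilon w\Phi_{xu}-f\Phi_u-(\Phi_t+C_1\Phi).$$
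At a contact point, $w=\Phi-K(u)$. We show that $\mathcal R>0$ when $\rho+|u|$ is large.

*Suppose that $|u|\le2\rho^3$,* so that $\rho$ is large. The functions $K,f,g,\nu$ are $O(\rho^{3p})$, and hence $w=(1+o(1))\Phi$. Using $|\varepsilon'|\le C/(1+u^2)$, we get
$$\frac{\mathcal R}{\Phi^2}\ge\mu'(u)+\frac{C^{-1}\rho^2\chi(u/\rho^3)-C\rho}{1+u^2}-o(1).$$
For bounded $u$, the fraction tends to $+\infty$. It is nonnegative for $|u|\le\rho^3$ and at least $-C\rho^{-5}$ for $|u|\ge\rho^3$. Together with (9), this gives $\mathcal R>0$.

*Suppose that $|u|\ge2\rho^3$,* so that $|u|$ is large. Then all the $u$-derivatives of $\Phi$ vanish. By (9) and $K\le Cu^{n+1}$,
$$\mathcal R\ge\Big(\frac1C-\frac{C\rho}{u^2}\Big)\Phi^2+\Big(\frac{u^{n+1}}C-C\rho|u|^n-C\rho^2\Big)\Phi>0.$$

On the remaining bounded set of pairs $(\rho,u)$, $\mathcal R$ is bounded and $\Phi\ge h_0/2$. A large $C_1$ therefore makes $C_1\Phi+\mathcal R$ positive everywhere. ∎
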